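\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{itheorem}[subsection]{Theorem}
\newtheorem{icorollary}[subsection]{Corollary}
\newtheorem{iconjecture}[subsection]{Conjecture}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\supp}{supp}

\title[Splittings of Finite Coxeter Groups]
{Geometric Factorization and Splittings of Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A splitting of a finite Coxeter group $W$ is a pair of subsets $(X,Y)$ for
which multiplication $X\times Y\to W$ is a length-preserving bijection. Gaetz
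and Gao conjectured that every splitting of a finite Weyl group comes from a
separable element. This was known in types $A$ and $B$. We disprove the
conjecture in type $F_4$, by carrying over to the sphere the geometric
factorizations of affine Weyl groups found by Kang and Yu. We show that the
conjecture becomes true, for every finite Coxeter group, when $X$ and $Y$ are
required to be order ideals. We also prove it in its original form in type
$D_n$.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e polynomial of a finite Coxeter group factors in many ways, and
some of these factorizations lift to the group itself. The problem of
describing the lifts goes back to Bj\"orner and Wachs \cite{BW}. This paper
settles the conjecture that was proposed as its answer.

Let $(W,S)$ be a finite Coxeter system with length function $\ell$. For
$D\subseteq W$, put
\[
p_D=\sum_{w\in D}u^{\ell(w)},\qquad\text{and write}\qquad
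[k]=1+u+\dots+u^{k-1}.
\]
A \emph{splitting} is a pair $(X,Y)$ of subsets of $W$ such that
multiplication $X\times Y\to W$ is bijective and $\ell(xy)=\ell(x)+\ell(y)$
for all $x\in X$, $y\in Y$. In particular $p_W=p_Xp_Y$.

The basic model is the parabolic decomposition
$W=W_J\times(W_J\backslash W)$, where $W_J\backslash W$ is the set of minimal
coset representatives. A splitting $(X,Y)$ of $W_J$ therefore gives two
splittings of $W$, namely
\[
\bigl(X,\ Y\cdot(W_J\backslash W)\bigr)\qquad\text{and}\qquad
\bigl((W/W_J)\cdot X,\ Y\bigr).
\]
Starting from the trivial group and repeating this step, one obtains the
splittings that we call \emph{standard}. To name them, put
\[
X_z=\{x:\ell(xz)=\ell(x)+\ell(z)\},\qquad
Y_z=\{y:\ell(y)+\ell(y^{-1}z)=\ell(z)\}.
\]
Thus $Y_z$ is the interval below $z$ in the right weak order, and $X_z$ is the
generalized quotient $W/Y_z$ of \cite{BW}. The standard splittings are the
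pairs $(X_z,Y_z)$ with $z$ \emph{separable} in the sense of Gaetz and Gao
\cite{GG1}; see Section~\ref{S:pivots}.

That separable elements give splittings is due to Wei \cite{Wei} for symmetric
groups and to Gaetz and Gao \cite{GG2} for Weyl groups. Gaetz and Gao also
proved that every splitting of a symmetric group is standard, which solved the
problem of Bj\"orner and Wachs in type $A$. They made the following conjecture.

\begin{iconjecture}[\cite{GG2}]\label{conj}
Every splitting of a finite Weyl group is standard.
\end{iconjecture}

Liu and Yu \cite{LY} proved it in type $B$. Both proofs work with permutation
models, and we know of no earlier treatment of types $D$, $E$ or $F$.

A reason to doubt the conjecture comes from affine Weyl groups. Kang and Yu
\cite{KY}, extending the rank two results of Kang and McCallum \cite{KM},
studied the alternating product
\[
\Alt(W)=\prod_{I\subseteq S}p_{W_I}^{(-1)^{|S\setminus I|}}.
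\]
They showed that each factor $(1-u^d)^{-1}$ of $\Alt(W)$ belongs to the
straight generator of a geodesic tube. In types $\tilde A$ and $\tilde C$ they
paved the apartment by nested regions, and so wrote $W$ as a length-preserving
product of finite sets and of the monoids generated by these elements. For
finite irreducible groups of rank at least two, the degrees of $W$ give the
following values.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}
\hline
Type & $\Alt(W)$ & Type & $\Alt(W)$\\ \hline\hline
$A_n$ & $[n+1]/[n]$ & $E_8$ & $(1+u^{10})(1+u^{12})[30]/[8]$\\ \hline
$B_n$ & $1+u^n$ & $F_4$ & $(1+u^4)(1+u^6)$\\ \hline
$D_n$ & $[2n-2]/[n]$ & $H_3$ & $(1+u^3)(1+u^5)$\\ \hline
$E_6$ & $(1+u^6)[9]/[8]$ & $H_4$ & $(1+u^6)(1+u^{10})[30]/[4]$\\ \hline
$E_7$ & $(1+u^7)(1+u^9)$ & $I_2(m)$ & $[m]/[2]$\\ \hline
\end{tabular}

\smallskip Table 1
\end{center}

In a standard splitting, one of the two sets lies in a proper parabolic
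subgroup, so the other accounts for all of $\Alt(W)$. The entry for $F_4$,
however, suggests two tubes, with generators of lengths $4$ and $6$. Our first
result realizes them in a factorization, and a cut between them refutes the
conjecture.

\begin{itheorem}\label{main1}
Let $W$ be of type $F_4$, with generators $s_1,\dots,s_4$ numbered along the
diagram. Put $d=s_4s_3s_2$, $c=ds_1$ and $m=ds_3s_1s_2$. Then
\begin{equation}\label{eqF4}
W=(W_{\{s_1,s_2,s_3\}}/W_{\{s_3\}})\times\{1,m\}\times\{1,c\}
\times\{1,d\}\times W_{\{s_3,s_4\}}
\end{equation}
is a length-preserving decomposition. If $X$ is the product of the first two
factors and $Y$ is the product of the last three, then $(X,Y)$ is a splitting
which is not standard. Hence Conjecture~\ref{conj} is false.
\end{itheorem}

Our second result shows how to repair the conjecture. It holds in all types,
including the non-crystallographic ones.

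\begin{itheorem}\label{main2}
Let $W$ be a finite Coxeter group and $z\in W$. The following are equivalent:
\begin{itemize}
\item[(a)] $z$ is separable;
\item[(b)] $(X_z,Y_z)$ is a splitting;
\item[(c)] $X_z\cap Y_z=\{1\}$.
\end{itemize}
\end{itheorem}

\begin{icorollary}\label{main3}
A splitting $(X,Y)$ of a finite Coxeter group is standard if and only if $X$ is
a lower ideal in the left weak order and $Y$ is a lower ideal in the right weak
order.
\end{icorollary}

Combining the proof of Theorem~\ref{main2} with the alternating product, we
also finish the classical types without any hypothesis on $X$ and $Y$.

\begin{itheorem}\label{main4}
Conjecture~\ref{conj} holds in type $D_n$ for all $n\geq4$.
\end{itheorem}

We do not decide whether $E_6$, $E_7$ or $E_8$ has a splitting whose factors
are not both ideals. Nor do we address the companion conjecture of \cite{GG2}
that $X_zY_z=W$ for every $z$.

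Section~2 attaches a coloring of the positive roots to each splitting.
Section~3 studies these colorings and proves Theorem~\ref{main2} and
Corollary~\ref{main3}. Section~4 proves Theorem~\ref{main1} and gives
non-crystallographic examples. Section~5 proves Theorem~\ref{main4}.

\section{Splittings and Colorings of Roots}

This section collects the elementary facts used later. For Weyl groups they are
essentially contained in \cite{BW,GG2,KY}, and we include the short proofs.

\subsection{Definitions}

Let $\Phi$ be the root system of the geometric representation, with simple
roots $\alpha_s$ and $(\alpha_s,\alpha_s)=2$. Let $w_0$ be the longest element.
A root \emph{involves} $s$ if its $\alpha_s$-coefficient is non-zero, and is
\emph{full} if it involves every $s\in S$. The support of a root is a connected
subset of the Coxeter diagram, which is a forest.

Put $N(w)=\Phi^+\cap w\Phi^-$ and
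\[
\langle t_1,\dots,t_k\rangle=t_1\cdots t_{k-1}\alpha_{t_k}\qquad(t_i\in S).
\]
We use the following standard facts \cite{BB}. If $w=t_1\cdots t_k$ is reduced,
then $N(w)$ consists of the roots $\langle t_1,\dots,t_i\rangle$. We have
$\ell(xy)=\ell(x)+\ell(y)$ if and only if $N(x^{-1})\cap N(y)=\emptyset$, and
then $N(xy)=N(x)\sqcup xN(y)$. If $w=w'w''$ with $w'\in W_I$ and
$w''\in W_I\backslash W$, then $N(w)\cap\Phi_I=N(w')$. Finally, $w\in W_I$ if
and only if $N(w)\subseteq\Phi_I$.

The \emph{coloring} of $z\in W$ makes the roots in $N(z)$ \emph{red} and the
other positive roots \emph{blue}. A generator $s$ has the color of $\alpha_s$.
Thus
\[
X_z=\{x:N(x^{-1})\text{ is blue}\},\qquad Y_z=\{y:N(y)\text{ is red}\}.
\]
Let $\rho$ lie in the open fundamental chamber and put $\xi=-z\rho$. A positive
root is red or blue according as its inner product with $\xi$ is positive or
negative. So a root in the convex cone spanned by roots of one color has that
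color.

Replacing $z$ by $zw_0$ interchanges the colors and replaces $(X_z,Y_z)$ by
$(Y_z^{-1},X_z^{-1})$. The restriction of a coloring to $\Phi_I$ is the
coloring of an element of $W_I$, whose two sets are $X_z\cap W_I$ and
$Y_z\cap W_I$.

\subsection{Length-preserving decompositions}

As in \cite{KM} and \cite[\S2.2]{KY}, Poincar\'e series upgrade a bijection to
a length-preserving one.

\begin{lemma}\label{criterion}
Suppose that multiplication $D_1\times\dots\times D_k\to W$ is bijective.
Choose a word for each element of $D_i$, and let $q_i(u)$ count these words by
length. If $q_1\cdots q_k=p_W$, then the words are reduced and the
decomposition is length-preserving.
\end{lemma}

\begin{proof}
Concatenation gives each $w\in W$ a word of length at least $\ell(w)$.
Differentiating at $u=1$ shows that the total length of these words is
$\sum_w\ell(w)$. So all of them are reduced.
\end{proof}

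Given a splitting $(X,Y)$, write $w_0=x_0z$ with $x_0\in X$ and $z\in Y$. We
call $z$ the \emph{top element}, and its coloring the coloring of the
splitting.

\begin{proposition}\label{basic}
Let $(X,Y)$ be a splitting with top element $z$.
\begin{itemize}
\item[(a)] We have $X\subseteq X_z$, $Y\subseteq Y_z$ and $X\cap Y=\{1\}$. The
degree of $p_X$ is the number of blue roots.
\item[(b)] For $I\subseteq S$, the pair $(X\cap W_I,Y\cap W_I)$ is a splitting
of $W_I$ with the restricted coloring.
\item[(c)] The pair $(Y^{-1},X^{-1})$ is a splitting with the opposite
coloring.
\item[(d)] The \emph{dual} pair $(w_0Xz,\,z^{-1}Y)$ is a splitting with top
element $z^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
The set $N(x_0^{-1})$ consists of all blue roots. The inclusions in (a) hold
because lengths add in $xz$ and in $x_0y$, and the degree follows. An element
$g\neq1$ of $X\cap Y$ would factor as $g\cdot1$ and as $1\cdot g$.

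If $xy\in W_I$ and lengths add, then $x,y\in W_I$. For the longest element of
$W_I$, the blue set $N(x^{-1})$ and the red set $N(y)$ partition $\Phi_I^+$.
This proves (b), and (c) is clear.

For (d), write $w_0xy=(w_0xz)(z^{-1}y)$. The factors have lengths
$\ell(w_0)-\ell(x)-\ell(z)$ and $\ell(z)-\ell(y)$, whose sum is
$\ell(w_0xy)$. Taking $x=y=1$ gives the top element.
\end{proof}

\subsection{Pivots and separable elements}\label{S:pivots}

We now describe the standard splittings by their colorings.

\begin{definition}
An element $s\in I$ is a \emph{pivot} of $I\subseteq S$ if all roots of
$\Phi_I^+$ that involve $s$ have the same color. The element $z$ is
\emph{separable} if every non-empty $I\subseteq S$ has a pivot.
\end{definition}

It suffices to test connected $I$. A pivot of $S$ is a pivot of every subset
containing it. So, for $S\neq\emptyset$, the element $z$ is separable exactly
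when $S$ has a pivot $s$ and the restriction to $S\setminus\{s\}$ is separable.
This is the recursive definition of \cite{GG1}. The choice between left and
right inversions is immaterial, by Corollary~\ref{inverse}.

\begin{proposition}\label{sep}
If $z$ is separable, then $(X_z,Y_z)$ is a splitting, and it is the only
splitting with top element $z$. If moreover $S\neq\emptyset$, one of $X_z$,
$Y_z$ lies in $W_J$ for some $J\subsetneq S$.
\end{proposition}

\begin{proof}
Let $s$ be a pivot of $S$, say red, and put $J=S\setminus\{s\}$. Then
$X_z\subseteq W_J$ and $Y_z=(Y_z\cap W_J)\cdot(W_J\backslash W)$. So
$(X_z,Y_z)$ is a splitting by induction. Uniqueness follows from
Proposition~\ref{basic}(a) by counting.
\end{proof}

The step in this proof is the parabolic step of the introduction. Hence a
splitting is standard if and only if its top element is separable.

\section{Splittings by Order Ideals}

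We fix $z\in W$ and its coloring. When $z$ is not separable, we shall construct
a non-trivial element of $X_z\cap Y_z$.

\subsection{Cones of roots}

We first control the roots involving $s$ by short translates of $\alpha_s$. For
$K\subseteq S\setminus\{s\}$, let $C_j(s,K)$ be the convex cone spanned by
\[
\{y\alpha_s:\ y\in W_K,\ \ell(y)\leq j\}.
\]
The \emph{depth} $\dep(\gamma)$ of a positive root is the least length of an
element making it negative. For $\gamma\neq\alpha_t$, the difference
$\dep(t\gamma)-\dep(\gamma)$ is $-1$, $0$ or $1$ according as
$(\gamma,\alpha_t)$ is positive, zero or negative \cite[Lemma~4.6.2]{BB}.

\begin{lemma}\label{transfer}
If $s$ has exactly one neighbor $s'$ in $K$, then
\[
s\,C_j(s',K\setminus\{s'\})\subseteq C_{j+1}(s,K).
\]
\end{lemma}

\begin{proof}
Put $\kappa=-(\alpha_s,\alpha_{s'})\geq1$. Then
$s\alpha_{s'}=\kappa^{-1}s'\alpha_s+(\kappa-\kappa^{-1})\alpha_s$. Every
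$y\in W_{K\setminus\{s'\}}$ fixes $\alpha_s$, so
$sy\alpha_{s'}=\kappa^{-1}ys'\alpha_s+(\kappa-\kappa^{-1})\alpha_s$.
\end{proof}

\begin{lemma}\label{cone}
Let $\gamma$ be a positive root of depth $k$ involving $s$, and put
$K=\supp\gamma\setminus\{s\}$. Then $\gamma\in C_{k-1}(s,K)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Choose $t$ with
$(\gamma,\alpha_t)>0$. Then $t\in\supp\gamma$, and $\beta=t\gamma$ has depth
$k-1$.

If $\beta$ involves $s$, then $\beta\in C_{k-2}(s,K)$. The claim follows,
because either $t\in K$, or $\gamma-\beta$ is a positive multiple of
$\alpha_s$.

Otherwise $t=s$ and $\supp\beta=K$. Since $K$ is connected and the diagram is a
forest, $s$ has exactly one neighbor $s'$ in $K$. By induction
$\beta\in C_{k-2}(s',K\setminus\{s'\})$, and Lemma~\ref{transfer} applies.
\end{proof}

A \emph{path} is a sequence of distinct generators in which consecutive terms
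are neighbors in the diagram. For words that are not paths, the bound improves
by one.

\begin{lemma}\label{nonpath}
Let $w=t_1\cdots t_k$ be reduced, and suppose that $s=t_1$ is the only left
descent of $w$. Put $K=\{t_1,\dots,t_k\}\setminus\{s\}$. If
$(t_1,\dots,t_k)$ is not a path, then
$\langle t_1,\dots,t_k\rangle\in C_{k-2}(s,K)$.
\end{lemma}

\begin{proof}
We use induction on $k$; for $k\leq2$ the word is a path. Put
$\gamma_i=\langle t_i,\dots,t_k\rangle$. Since $w\in W_K\backslash W$, the
root $\gamma_1\in N(w)$ involves $s$. If $\dep(\gamma_1)<k$, we are done by
Lemma~\ref{cone}. Otherwise $\dep(\gamma_i)=k-i+1$ for all $i$, and each
$\gamma_i-\gamma_{i+1}$ is a positive multiple of $\alpha_{t_i}$. Hence
$\supp\gamma_2=\{t_2,\dots,t_k\}$.

If this set contains $s$, then $\gamma_2\in C_{k-2}(s,K)$ by Lemma~\ref{cone},
and so $\gamma_1\in C_{k-2}(s,K)$. If it does not, then $K$ is connected and
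$s$ has exactly one neighbor in $K$. Every left descent of $t_2\cdots t_k$ is a
neighbor of $s$, since it is not a left descent of $w$. So $t_2$ is the only
one, and $(t_2,\dots,t_k)$ is not a path. Now apply the induction hypothesis
and Lemma~\ref{transfer}.
\end{proof}

\subsection{The path attached to a generator}

The preceding lemmas show that a failure to be a pivot is visible along a path.

\begin{proposition}\label{arrow}
Assume $X_z\cap Y_z=\{1\}$. If $s$ is not a pivot of $S$, there is a path
$(t_1,\dots,t_k)$ with $t_1=s$ such that the roots
\[
\langle t_1,\dots,t_k\rangle\qquad\text{and}\qquad
\langle t_k,t_{k-1},\dots,t_i\rangle\quad(1\leq i\leq k)
\]
all have the color opposite to that of $s$.
\end{proposition}

\begin{proof}
Say $s$ is red, and put $J=S\setminus\{s\}$. By Lemma~\ref{cone}, $y\alpha_s$
is blue for some $y\in W_J$. Choose such a $y$ of minimal length $k-1\geq1$.
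Then every root in $C_{k-2}(s,J)$ is red. Put $w=sy^{-1}$.

We claim that $w\in X_z$. Let $\beta\in N(y)$, with reflection $r_\beta$. As
$\ell(r_\beta y)<\ell(y)$, the root $r_\beta y\alpha_s$ is red. Moreover
\[
y\alpha_s=r_\beta y\alpha_s+(\alpha_s,y^{-1}\beta)\,\beta,
\]
and the coefficient is non-negative because $y^{-1}\beta\in\Phi_J^-$. So
$\beta$ is blue. Hence $N(w^{-1})=N(y)\cup\{y\alpha_s\}$ is blue.

Next, no $t\in J$ is a left descent of $w$. If $t$ is a neighbor of $s$, then
$ys\alpha_t$ has positive $\alpha_s$-coefficient. If it is not, then
$yt\alpha_s=y\alpha_s$, so $\ell(yt)>\ell(y)$ and $ys\alpha_t=y\alpha_t>0$.

Thus every root in $N(w)$ involves $s$. Let $w=t_1\cdots t_k$ be reduced. For
$i<k$, the root $\langle t_1,\dots,t_i\rangle$ has depth at most $k-1$, so it
is red by Lemma~\ref{cone}. Since $w\notin Y_z$, the root
$\langle t_1,\dots,t_k\rangle$ is blue. By Lemma~\ref{nonpath} the word is a
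path. The remaining roots in the statement form $N(w^{-1})$.
\end{proof}

\subsection{Almost separable elements}

We next describe the colorings that can occur in a minimal counterexample.

Let $S$ be connected, with $|S|\geq2$. Call $z$ \emph{almost separable} if
every non-empty proper subset of $S$ has a pivot. A proper connected subset $I$
then has a color, namely the common color of its pivots and of the roots with
support $I$. A connected subset of $I$ that contains a pivot of $I$ has the
same color as $I$.

Call $s$ a \emph{weak pivot} if all positive roots that involve $s$ and are not
full have the same color. For a leaf $a$ of the diagram, let $\Pi_a$ be the set
of pivots of $S\setminus\{a\}$. Write $[a,p]$ for the path from $a$ to $p$.

\begin{proposition}\label{leaves}
Suppose that $z$ is almost separable and has no weak pivot.
\begin{itemize}
\item[(a)] If $a$ is a leaf and $p\in\Pi_a$, then $a$ and $p$ have opposite
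colors, and $[a,p]$ is a proper subset of $S$ with the color of $a$.
\item[(b)] Some two leaves have the same color.
\item[(c)] Let $a,b$ be distinct leaves of the same color, and let $T_a$ be the
component of $S\setminus(\{b\}\cup\Pi_b)$ containing $a$. Then
$[a,p]\subseteq T_a$ for all $p\in\Pi_a$, and $a$ is a pivot of $T_a$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Since $p$ is not a weak pivot, it lies in a proper subset $I$ of which it
is not a pivot. The restriction to $I$ is separable, so
Proposition~\ref{arrow} applies to $W_I$ by Proposition~\ref{sep}. The
resulting path starts at $p$ and is not contained in $S\setminus\{a\}$. It
therefore ends at the leaf $a$, which gives (a).

(b) This is clear if there are three leaves. Otherwise $S=[a,b]$. By (a), both
$\Pi_a$ and $\Pi_b$ lie in the connected set $S\setminus\{a,b\}$, so they have
its color. By (a) again, $a$ and $b$ have the same color.

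(c) Say $a$ and $b$ are red, so that $\Pi_a$ and $\Pi_b$ are blue. The path
$[a,p]$ avoids the leaf $b$, because $p\neq b$. It is red, so it also avoids
$\Pi_b$. Thus $[a,p]\subseteq T_a$.

Let $t$ be a pivot of $T_a$. A connected subset of $S\setminus\{b\}$ that
contains $t$ either lies in $T_a$ or meets $\Pi_b$. If $t$ were blue, it would
therefore belong to $\Pi_b$, which is absurd. So $t$ is red. But
$T_a\setminus\{a\}$ is connected and contains $p$, so it is blue. Hence $t=a$.
\end{proof}

\begin{proposition}\label{common}
If $z$ is almost separable and has no weak pivot, then
$X_z\cap Y_z\neq\{1\}$.
\end{proposition}

\begin{proof}
We may assume that there are two red leaves $a,b$. Define $T_a$ as above, and
$T_b$ symmetrically. Choose $p\in\Pi_a$ and $q\in\Pi_b$ at minimal distance,
and write $K=[p,q]=(k_1,\dots,k_r)$. By Proposition~\ref{leaves}(c) and
minimality, $r\geq2$ and
\[
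K\setminus\{q\}\subseteq T_a,\qquad K\setminus\{p\}\subseteq T_b.
\]
Neither $a$ nor $b$ lies in $K$. The path $[a,p]$ first meets $K$ at some $k_i$
with $i<r$, and $[b,q]$ first meets $K$ at some $k_j$ with $j>1$. A connected
diagram of finite type has at most one branch vertex, which is trivalent. So
$i>1$ and $j<r$ cannot both hold. By symmetry we assume $j=r$.

\textbf{Step 1.} We find $h\in W_K$ with the following properties.
\begin{itemize}
\item[(i)] Each root in $N(h)$ is a non-negative combination of roots of
$\Phi_K^+$ that involve exactly one of $k_i$, $k_r$.
\item[(ii)] Each root in $N(h^{-1})$ involves $p$ or $q$.
\item[(iii)] Let $\beta$ be a positive root supported outside $K$. If its
support contains a neighbor of $k_i$, then $h^{-1}\beta$ involves $q$. If its
support contains a neighbor of $k_r$, then $h^{-1}\beta$ involves $p$.
\end{itemize}
If $K$ has an edge with label greater than $3$, then $W$ is of type $F_4$ and
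$K$ consists of the two middle vertices. In this case the longest element of
$W_K$ works.

Otherwise identify $W_K$ with the permutations of $\{0,\dots,r\}$, where
$\alpha_{k_x}=\varepsilon_{x-1}-\varepsilon_x$. Let $h^{-1}$ send $r$ to $0$,
send $i-1$ to $r$, and be increasing on the remaining points. Then $N(h)$
consists of the roots $\varepsilon_x-\varepsilon_r$ with $x<r$ and
$\varepsilon_{i-1}-\varepsilon_y$ with $y\geq i$. Writing
$\varepsilon_x-\varepsilon_r=(\varepsilon_x-\varepsilon_i)
+(\varepsilon_i-\varepsilon_r)$ for $x<i$ gives (i). Since $h$ is increasing on
$\{1,\dots,r-1\}$, we get (ii). In the two cases of (iii), $h^{-1}\beta-\beta$
is a positive multiple of
\[
\sum_{x<i}(\varepsilon_x-\varepsilon_{h^{-1}(x)})
\qquad\text{and}\qquad\varepsilon_0-\varepsilon_r,
\]
respectively. The first has a non-zero $\varepsilon_r$-coordinate and the
second has a non-zero $\varepsilon_0$-coordinate. This proves (iii).

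\textbf{Step 2.} Let $A$ be the product of the generators in
$[a,k_i]\setminus\{k_i\}$, in order starting from $a$. Define $B$ in the same
way from $[b,k_r]\setminus\{k_r\}$. These two paths are disjoint and are not
joined by an edge. Put $g=ABh\neq1$. Then
\[
N(g)=N(A)\cup N(B)\cup AB\,N(h).
\]
The roots in $N(A)$ involve $a$ and are supported in $T_a$, so they are red.
If $\beta\in\Phi_K^+$ involves $k_i$ but not $k_r$, the same holds for
$AB\beta=A\beta$. Likewise the roots in $N(B)$ involve $b$ and are supported in
$T_b$. If $\beta$ involves $k_r$ but not $k_i$, the same holds for
$AB\beta=B\beta$. By (i), $N(g)$ is red, so $g\in Y_z$.

On the other side,
\[
N(g^{-1})=N(h^{-1})\cup h^{-1}N(A^{-1})\cup h^{-1}N(B^{-1}).
\]
By (ii) and (iii), each of these roots involves $p$ but not $a$, or involves
$q$ but not $b$. So it is blue, and $g\in X_z$.
\end{proof}

\subsection{The proof of Theorem~\ref{main2}}

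Only the case of a weak pivot remains to be treated.

\begin{proof}
Proposition~\ref{sep} gives (a)$\Rightarrow$(b), and
Proposition~\ref{basic}(a) gives (b)$\Rightarrow$(c). Assume (c). This
condition passes to every $W_I$, so by induction every non-empty proper subset
of $S$ has a pivot. We must find a pivot of $S$, and we may assume that $S$ is
connected with $|S|\geq2$.

By Proposition~\ref{common} there is a weak pivot $s$, say red. Suppose that it
is not a pivot, and take the path $(t_1,\dots,t_k)$ of
Proposition~\ref{arrow}. The blue root $\langle t_1,\dots,t_k\rangle$ involves
$s$, so it is full, and this path is the whole diagram. Now $t_k$ is blue, and
every path starting at $t_k$ gives a blue root $\langle t_k,\dots,t_i\rangle$.
By Proposition~\ref{arrow}, $t_k$ is a pivot.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
The sets $X_z$ and $Y_z$ are the ideals generated by $w_0z^{-1}$ and $z$ in the
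left and right weak order. So the factors of a standard splitting are ideals.
Conversely, if both factors of a splitting are ideals, then they equal $X_z$
and $Y_z$ by Proposition~\ref{basic}(a), and Theorem~\ref{main2} applies.
\end{proof}

\begin{corollary}\label{inverse}
If $z$ is separable, then so is $z^{-1}$.
\end{corollary}

\begin{proof}
For any $z$, the length computation in Proposition~\ref{basic}(d) gives
$w_0X_zz\subseteq X_{z^{-1}}$ and $z^{-1}Y_z\subseteq Y_{z^{-1}}$. By symmetry
and counting, these are equalities. So condition (b) of Theorem~\ref{main2}
passes from $z$ to $z^{-1}$.
\end{proof}

\section{Results for Type $F_4$}

We follow the method of \cite[\S\S5--6]{KY}. We choose nested regions, pave
each by translates of the next, and then compare Poincar\'e series.

\subsection{Setting}

Realize $W$ on $\mathbb R^4$, with simple roots proportional to
\[
e_2-e_3,\qquad e_3-e_4,\qquad e_4,\qquad e_1-e_2-e_3-e_4.
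\]
Then $W$ contains all signed permutations, and $W_{\{s_1,s_2,s_3\}}$ is the
group of signed permutations of the last three coordinates. Acting on column
vectors, the elements of Theorem~\ref{main1} are
\[
d=\frac12\begin{pmatrix}1&1&-1&1\\1&1&1&-1\\1&-1&1&1\\1&-1&-1&-1\end{pmatrix},
\qquad
m=\frac12\begin{pmatrix}1&-1&-1&1\\1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\end{pmatrix},
\]
and $c$ is obtained from $d$ by interchanging the two middle columns.

One has $c^6=m^4=-1=w_0$ and $\ell(w_0)=24$. So the length is additive on the
powers of $c$ and of $m$ until they reach $w_0$. In this sense they are the
spherical counterparts of the straight generators of \cite{KY}.

\subsection{The proof of Theorem~\ref{main1}}

The sphere is paved by copies of a lune, and the element $m$ carries one half
of this lune onto the other.

\begin{proof}
The vector $\omega=(3,2,1,0)$ is dominant, with stabilizer $W_{\{s_3,s_4\}}$.
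Its orbit has $1152/6=192$ points, so it consists of the signed permutations of
$\omega$.

Put $X_0=W_{\{s_1,s_2,s_3\}}/W_{\{s_3\}}$ and
\[
\mathcal L=\{v\in\mathbb R^4:\ v_2>v_3>|v_4|\}.
\]
The $24$ translates of $\mathcal L$ by $X_0$ are disjoint, and they cover all
$v$ with $|v_2|,|v_3|,|v_4|$ distinct. In particular they cover $W\omega$. The
lune $\mathcal L$ contains eight points of $W\omega$, and the matrices above
identify them as
\begin{align*}
\omega&=(3,2,1,0), & m\omega&=(0,3,2,1),\\
d\omega&=(2,3,1,0), & md\omega&=(-1,3,2,0),\\
c\omega&=(1,3,2,0), & mc\omega&=(-2,3,1,0),\\
cd\omega&=(0,3,2,-1), & mcd\omega&=(-3,2,1,0).
\end{align*}
Hence the multiplication map in \eqref{eqF4} is bijective. Moreover
$p_{X_0}=[4][6]$, and
\[
[4][6]\cdot(1+u^6)\cdot(1+u^4)\cdot(1+u^3)\cdot[2][3]=[2][6][8][12]=p_W.
\]
By Lemma~\ref{criterion}, \eqref{eqF4} is length-preserving and the words
defining $m$ and $c$ are reduced. So $(X,Y)$ is a splitting, with $|X|=48$ and
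$|Y|=24$.

The reduced words of $m\in X$ and $c\in Y$ each contain all four generators. By
the last assertion of Proposition~\ref{sep}, the splitting is not standard.
\end{proof}

\begin{remark}
The set $Y$ consists of the chambers in the convex cone
$\mathcal L\cap\{v_1>v_4\}$, so it is an ideal in the right weak order. Thus
Corollary~\ref{main3} fails if only one factor is assumed to be an ideal. In
the splitting $(Y^{-1},X^{-1})$, the first factor is even the generalized
quotient of the second.
\end{remark}

\subsection{Non-crystallographic groups}

The same phenomenon occurs for other entries of Table~1 that factor.

\begin{example}
Let $W=\langle s,t\rangle$ be of type $I_2(2ab)$ with $a,b\geq2$. Then
\[
X=\{1,s\}\cdot\{(ts)^i:0\leq i<a\},\qquad
Y=\{(ts)^{aj}:0\leq j<b\}\cdot\{1,t\}
\]
is a splitting. Neither set lies in a proper $W_J$, so it is not standard.
\end{example}

\begin{example}
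Let $W$ be of type $H_3$, with $s_1s_2$ of order $5$ and $s_2s_3$ of order $3$.
Let $X$ consist of the ten suffixes of $s_1s_2s_1s_2s_3s_2s_1s_2s_1$, and put
$c=s_3s_2s_1$ and $Y=\{1,c\}\cdot W_{\{s_2,s_3\}}$. Record a vector by its inner
products with the simple roots, and put $\tau=2\cos(\pi/5)$. The images of
$\omega=(1,0,0)$ under $X$ are
\begin{gather*}
(1,0,0),\ (-1,\tau,0),\ (\tau,-\tau,\tau),\ (-\tau,1,\tau),\ (0,-1,\tau^2),\\
(0,\tau,-\tau^2),\ (\tau^2,-\tau,-1),\ (-\tau^2,\tau^2,-1),\
(\tau,-\tau^2,\tau),\ (-\tau,0,\tau).
\end{gather*}
The last one is $-c\omega$ and the word is a palindrome, so
$Xc\omega=-X\omega$. These twenty vectors are distinct, and so they form the
orbit of $\omega$. Since $[10](1+u^3)[2][3]=p_W$, Lemma~\ref{criterion} shows
that $(X,Y)$ is a splitting, and it is not standard. Its parabolic extension to
$H_4$ is not standard either, by Proposition~\ref{basic}(b).
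\end{example}

\section{Result for Type $D_n$}

As Gaetz and Gao do in type $A$, we examine a minimal counterexample together
with its dual. We use their theorem that every splitting of a symmetric group
is standard \cite{GG2}.

\subsection{Setting}

Take $\alpha_{s_i}=e_i-e_{i+1}$ for $i<n$, $\alpha_{s_n}=e_{n-1}+e_n$ and
$\rho=(n-1,\dots,1,0)$. The coloring of $z$ is given by
$\xi=-z\rho=(\xi_1,\dots,\xi_n)$, with red roots positive on $\xi$. Call $j$ a
\emph{middle index} if $1<j<n$. The full positive roots are the $e_1+e_j$ with
$j$ a middle index.

Put $\pi(i)=n-|\xi_i|$, so that $\xi_i$ is the $\pi(i)$-th largest entry in
absolute value. The permutation attached to $z^{-1}$ is $\pi^{-1}$.

For $n\geq3$, inspection of the roots involving each generator shows that a
blue pivot of $S$ forces
\begin{equation}\label{bluepivot}
\xi_1<-|\xi_n|,\qquad\text{or}\qquad
\xi_1<|\xi_n|\ \text{ and }\ \xi_i+\xi_j<0\ \text{ for all }i<j<n.
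\end{equation}

From now on, let $(X,Y)$ be a non-standard splitting in type $D_n$, with
$n\geq4$ minimal, and let $z$ be its top element. Every proper connected subset
of $S$ is of type $A$ or $D$, so $z$ is almost separable and $S$ has no pivot.
By Corollary~\ref{inverse}, the dual splitting is also non-standard.

\begin{lemma}\label{delete}
Delete from $\xi$ its entry of largest absolute value. The resulting vector
defines a separable coloring in type $D_{n-1}$.
\end{lemma}

\begin{proof}
Put $J=S\setminus\{s_1\}$ and write $z=z''z'$, with $z''\in W/W_J$ and
$z'\in W_J$. The coloring of $z^{-1}$ restricts on $J$ to that of $z'^{-1}$.
So $z'^{-1}$ is separable, and hence so is $z'$. The element $z''$ maps
$\Phi_J^+$ onto the positive roots orthogonal to $ze_1=\pm e_{\pi^{-1}(1)}$.
It maps $N(z')$ onto the red ones among them.
\end{proof}

\subsection{Three types of colorings}

Lemma~\ref{delete} and Proposition~\ref{leaves} leave few possibilities for
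$\xi$.

\begin{proposition}\label{types}
After interchanging the colors and applying a diagram automorphism if
necessary, one of the following holds.
\begin{itemize}
\item[(I)] $s_1$ is a red weak pivot, $\pi(1)=2$, and the only blue full root
is $e_1+e_\mu$, where $\mu=\pi^{-1}(1)$.
\item[(II)] $n\geq5$, $s_n$ is a red weak pivot, and $\pi(n)=1$.
\item[(III)] $n\geq5$, $\pi(1)=3$ and $\pi(2)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\mu=\pi^{-1}(1)$. In the first two cases there is a weak pivot $s_k$,
which we take to be red. It is not a pivot, so some full root $e_1+e_j$ is
blue. By a diagram automorphism we may assume $k\neq n-1$, and $k\leq2$ if
$n=4$.

\textbf{Case 1: $k\leq n-2$.} The roots $e_1\pm e_n$ are red, so
$-\xi_j>\xi_1>|\xi_n|$ and $\mu$ is a middle index. After deleting $\xi_\mu$,
there is no blue pivot by \eqref{bluepivot}. By Lemma~\ref{delete}, there is
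then no blue full root. So $j=\mu$ is the only possibility, and $\xi_\mu<0$.

If $k\geq2$, then $e_\mu+e_n$ is red when $\mu\leq k$, and $e_2+e_\mu$ is red
when $\mu>k$. Both are impossible, since $\xi_\mu$ is negative and of largest
absolute value. So $k=1$. Then $e_1\pm e_i$ is red for $i\neq1,\mu$, which
gives (I).

\textbf{Case 2: $k=n\geq5$.} Here $\xi_1+\xi_n>0$, and any two of
$\xi_2,\dots,\xi_n$ have a positive sum. Since $\xi_1+\xi_j<0$, we have
$\mu\neq1$. Suppose that $\mu$ is a middle index. Then $\xi_\mu>0$, so
$\mu\neq j$. After deleting $\xi_\mu$ a blue full root remains, so there is a
blue pivot. At least two middle entries also remain, and this contradicts
\eqref{bluepivot}. So (II) holds.

\textbf{Case 3: there is no weak pivot.} Suppose that two leaves $a,b$ adjacent
to the branch vertex have the same color. For $p\in\Pi_a$ and $q\in\Pi_b$, both
$p$ and $q$ lie on the third arm or at the branch vertex. So $q\in[a,p]$ or
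$p\in[b,q]$, contrary to Proposition~\ref{leaves}(c). Hence $n\geq5$, and we
may assume that $a=s_{n-1}$ and $b=s_1$ are red and $s_n$ is blue.

Let $q\in\Pi_b$. By Proposition~\ref{leaves}(c), $q\neq s_{n-2}$, because
$s_{n-2}\in[a,p]$. Also $q\neq s_n$, because $[b,s_n]$ contains $\Pi_a$. Let
$s_k$ be the element of $\Pi_b$ of largest index. Then $2\leq k\leq n-3$, and
$a$ is a red pivot of $T_a=\{s_{k+1},\dots,s_n\}$.

A pivot of $S\setminus\{s_n\}$ is red, by Proposition~\ref{leaves}(a). It
cannot lie in $S\setminus\{s_1,s_n\}$, which contains $s_k$ and is blue. So it
is $s_1$. Thus $S\setminus\{s_{n-1},s_n\}$ is red, and the blue pivot of
$S\setminus\{s_{n-1}\}$ must be $s_n$. These four pivots give
\begin{gather*}
\xi_1>\xi_i\quad(i\geq2),\qquad \xi_1+\xi_n<0,\\
\xi_i<-|\xi_n|\quad(2\leq i\leq k),\qquad \xi_i+\xi_j>0\quad(k<i<j<n).
\end{gather*}
Hence $-\xi_i>-\xi_n>\xi_1>|\xi_j|$ for $2\leq i\leq k<j<n$. If $k\geq3$, full
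roots of both colors survive the deletion in Lemma~\ref{delete}, which is
impossible. So $k=2$, and (III) holds.
\end{proof}

\subsection{The alternating product of a factor}

We now apply the alternating product to the set $X$ in place of $W$. For
$s\in S$, let $c_s$ be the product of all generators in order of increasing
distance from $s$.

\begin{lemma}\label{parity}
Suppose that $s$ is a red weak pivot and that exactly one full root is blue.
Put $J=S\setminus\{s\}$. Then $n$ is odd, the blue full root is $e_1+e_{n-1}$,
and $c_s$ is the unique shortest element of $X\setminus W_J$.
\end{lemma}

\begin{proof}
If $x\in X\setminus W_J$, then $N(x^{-1})$ contains a blue root involving $s$.
This root is full, so every generator occurs in $x$. Therefore the terms for
$I$ and $I\cup\{s\}$ cancel, for $I\subsetneq J$, in
\[
\Alt(X):=\prod_{I\subseteq S}p_{X\cap W_I}^{(-1)^{|S\setminus I|}}
=\frac{p_X}{p_{X\cap W_J}}=1+\kappa u^n+O(u^{n+1}).
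\]
Here $\kappa$ is the number of elements of length $n$ in $X\setminus W_J$. By
Proposition~\ref{basic}, the rational function $\Alt(X)$ has degree $1$.

Both $p_X$ and $p_{X\cap W_J}$ divide $p_W=[2][4]\cdots[2n-2][n]$. Hence
\[
\Alt(X)=\prod_j(1-u^j)^{a_j},\qquad a_j\in\mathbb Z,
\]
where $j$ runs over the divisors of $2,4,\dots,2n-2$ and $n$. The expansion
above gives $a_j=0$ for $j<n$ and $a_n=-\kappa$. All the indices $j>n$ are
even. So
\[
1=\sum_j ja_j\equiv n\kappa\pmod 2.
\]
Thus $n$ is odd and $\kappa\geq1$.

An element $x\in X\setminus W_J$ of length $n$ contains each generator once.
The root of $N(x^{-1})$ belonging to the letter $s$ is the sum of those
$\alpha_t$ for which the path $[s,t]$ occurs in order in $x$. This root is
full. So $x=c_s$, and the root is $\sum_t\alpha_t=e_1+e_{n-1}$.
\end{proof}

\subsection{The proof of Theorem~\ref{main4}}

It remains to compare the type of the splitting with the type of its dual.

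\begin{proof}
If $n=4$, the splitting is of type (I), contrary to Lemma~\ref{parity}. Let
$n\geq5$. The normalizations in Proposition~\ref{types} then leave $\pi$
unchanged. In type (III) we have $\pi^{-1}(1)=2$, so the dual is not of type
(III). We may therefore assume that $(X,Y)$ is of type (I) or (II).

In type (I), $\pi^{-1}(2)=1$, so the dual is of type (I) or (III). Hence
$\mu=\pi^{-1}(1)\leq3$. But Lemma~\ref{parity} gives $\mu=n-1\geq4$, a
contradiction.

In type (II), $\pi^{-1}(1)=n$, so the dual is of type (II) as well. Hence
$\pi(1)=n$, that is, $\xi_1=0$. At most one of $\xi_2,\dots,\xi_n$ is negative,
and $s_n$ is not a pivot. So exactly one full root is blue. By
Lemma~\ref{parity}, $\xi_{n-1}<0<\xi_n$, and $X$ contains
\[
c=c_{s_n}=s_ns_{n-2}s_{n-3}\cdots s_1s_{n-1}\in W_J\backslash W,
\qquad J=S\setminus\{s_n\}.
\]
The generator $t=s_{n-1}$ is blue, while $c^{-1}\alpha_t=e_1-e_{n-1}$ is red
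and is not simple. The element $tc$ has length $n+1$. Write $tc=xy$ with
$x\in X$ and $y\in Y$.

If $x\in W_J$, the parabolic decomposition gives $y=c$ or $y=tc$. The first
contradicts $X\cap Y=\{1\}$. The second is impossible because $t$ is blue.

If $x\notin W_J$, Lemma~\ref{parity} gives $x=c$ or $x=tc$. The first makes
$y=c^{-1}tc$ a simple reflection. The second puts the red root
$c^{-1}\alpha_t$ in $N(x^{-1})$. Both are impossible, so no non-standard
splitting exists.
\end{proof}

\end{document}
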